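\documentclass[pra,onecolumn,notitlepage]{revtex4-1}

\usepackage{amsthm,amssymb,amsmath,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\bfe}{{\mathbf e}}

\begin{document}

\title{Unavoidable non-Markovian dynamics from mixtures of collision models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Convex combinations of the Markovian maps generated by collision models are known to be non-Markovian in particular cases. We identify conditions under which this is unavoidable. For qubit homogenization we classify every distribution of environment states at every coupling strength. If the states do not all commute, the determinant of the averaged map changes sign infinitely often. The dynamics is then non-invertible, has information back-flow, and is neither CP- nor P-divisible. Commuting distributions obey explicit necessary and sufficient criteria. We prove related results for arbitrary interactions and in higher dimensions, and determine which qubit evolutions are mixtures of homogenization maps.
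\end{abstract}

\maketitle

The theorem of Gorini, Kossakowski, Sudarshan and Lindblad (GKSL)~\cite{GKS,Lindblad} describes all semigroups ${\mathcal E}_t=e^{t{\mathcal L}}$ of completely positive (CP), trace preserving maps on a finite quantum system. These semigroups are the reference against which memory in open dynamics is measured. A general family ${\mathcal E}_t$ is called CP-divisible, or P-divisible, if ${\mathcal E}_t={\mathcal V}_{t,s}{\mathcal E}_s$ for all $t\geq s$ with ${\mathcal V}_{t,s}$ trace preserving and CP, or positive, respectively~\cite{RHP}. It has information back-flow if the trace distance between two evolving states ever increases~\cite{BLP}. Back-flow rules out both kinds of divisibility.

Collision models give semigroups a microscopic origin. The system meets a stream of identically prepared particles, one at a time, and the powers of the resulting map are interpolated in continuous time. The standard example is homogenization, in which each collision is a partial swap~\cite{Scarani,Ziman}. If the common state of the particles is random, the system evolves under a convex sum of semigroups. The sum is CP, but Markovianity is not preserved by mixing~\cite{Wolf,Megier,Filippov17,BAV}. Pathak and Shaji~\cite{PS} obtained the averaged qubit homogenization map in closed form and studied it numerically for several Gaussian distributions. They found non-Markovian evolution for wide distributions. They left open the classification of all distributions, the extension to other interactions and larger systems, and the decomposition of a given dynamics into collision models.

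Exact results on mixing are available for Pauli~\cite{Megier,JSP}, generalized Pauli~\cite{SC} and Weyl~\cite{XJ} maps, and for phase covariant maps with a common axis~\cite{Siudzinska,PSr}. In each of these families the components act diagonally on one fixed basis of traceless operators, so the problem reduces to scalar functions. Mixing invertible Pauli dynamics never destroys invertibility~\cite{Utagi}, and the same holds for the mixtures in~\cite{Siudzinska}. Divergent rates do occur for particular ensembles of Hamiltonians~\cite{Kropf}. We know of no earlier classification for a dissipative family with arbitrary axes and an arbitrary distribution.

We give such a classification for homogenization. Any non-commutativity among the environment states, however small, forces distinct system states to merge and separate again infinitely often. No regularity of the distribution is assumed. The result also corrects the numerical finding in~\cite{PS} that several Gaussian mixtures are invertible at all times.

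Section~\ref{sec:general} treats arbitrary interactions, first for finite sums and then for narrow distributions. Section~\ref{sec:hom} contains the main result, Theorem~\ref{thm:main}, together with a version for all even dimensions and the solution of the decomposition problem for homogenization. Section~\ref{sec:concl} discusses the scope of the results.

\section{Convex sums of semigroups and their determinants \label{sec:general}}

Consider a $d$-level system and put $\ell=d^2-1$. Every GKSL semigroup interpolates a collision model, obtained by dilating $e^{\mathcal L}$, so we allow arbitrary GKSL generators. Let $L$ be the real $\ell\times\ell$ matrix by which ${\mathcal L}$ acts on traceless Hermitian operators. With angle brackets denoting the average over the components,
\begin{equation}
\widetilde{\mathcal E}_t=\langle e^{t{\mathcal L}}\rangle,\qquad T_t=\langle e^{tL}\rangle,\qquad \det\widetilde{\mathcal E}_t=\det T_t .
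\end{equation}

We call the mixture {\em recurrently singular} if $\det T_t$ takes both signs at arbitrarily late times. In that case there are arbitrarily late times $t_0$ and traceless Hermitian operators $X$ such that $T_{t_0}X=0$ but $T_tX\neq0$ for some $t>t_0$. For small $\epsilon$ the states ${\mathbb I}/d\pm\epsilon X$ have the same image at $t_0$ and different images at $t$. Three conclusions follow:
\begin{enumerate}
\item The map is non-invertible at infinitely many times.
\item There is information back-flow after each of these times.
\item No intermediate map ${\mathcal V}_{t,t_0}$ exists, so the dynamics is neither P- nor CP-divisible.
\end{enumerate}

\subsection{Finite sums}

The late time behavior of a generic finite sum is decided by counting modes. The related observation that a stationary time-local generator selects $d^2$ poles of the propagator appears in~\cite{Nestmann}.

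\begin{theorem}\label{thm:finite}
Fix $d\geq2$ and $m\geq 2$ positive mixing weights. For an $m$-tuple of GKSL generators, list all eigenvalues of $L_1,\dots,L_m$ as $\lambda_1,\dots,\lambda_{m\ell}$ in order of decreasing real part. For Lebesgue almost every tuple, the mixture is recurrently singular if $\lambda_{\ell+1}=\bar\lambda_\ell$, and otherwise it is invertible at all sufficiently late times.
\end{theorem}

\begin{proof}
The GKSL cone has non-empty interior among the trace annihilating, Hermiticity preserving maps, and ${\mathcal L}\mapsto L$ maps that space linearly onto all real matrices. It therefore suffices to treat almost every tuple of real matrices. We may assume that the $\lambda_a$ are distinct and that their real parts agree only within conjugate pairs. Write $T_t=\sum_a w_ae^{\lambda_at}r_al_a^T$, where $r_a$ and $l_a$ are right and left eigenvectors and $w_a>0$. The Cauchy--Binet formula gives
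\[
\det T_t=\sum_{|J|=\ell}\det(r_a)_{a\in J}\,\det(l_a)_{a\in J}\prod_{a\in J}w_ae^{\lambda_at}.
\]
Locally, the eigenvalues and right eigenlines are analytic coordinates on the tuples, subject only to conjugation symmetry. Since $\det(r_1,\dots,r_\ell)$ is a non-zero polynomial in the real and imaginary parts of the eigenvectors, it vanishes only on a null set. By transposition the same holds for $\det(l_1,\dots,l_\ell)$.

Put $\sigma=\sum_{a\leq\ell}\re\lambda_a$. If $\lambda_{\ell+1}\neq\bar\lambda_\ell$, the term $J=\{1,\dots,\ell\}$ dominates and $e^{-\sigma t}\det T_t$ has a non-zero limit. Otherwise this term and its conjugate dominate, and $e^{-\sigma t}\det T_t=\re(Ae^{it\,\im\lambda_\ell})+o(1)$ with $A\neq0$.
\end{proof}

As an illustration, take a qubit generator with non-zero precession and unequal longitudinal and transverse relaxation rates. For two generators close to it, the list begins either with two conjugate pairs, or with two real eigenvalues followed by a pair. In both cases $\lambda_4=\bar\lambda_3$. Almost every mixture of two such semigroups is thus recurrently singular.

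\subsection{Narrow distributions}

A continuous distribution has no list of leading modes. We use instead Landau's theorem: if a real function eventually has one sign and its Laplace transform has a finite abscissa of convergence, then the transform is singular at that real point~\cite{Widder}.

\begin{theorem}\label{thm:narrow}
Let $d$ be even, and suppose that the only eigenvalues of $L_0$ with largest real part are a non-real pair $\lambda_0,\bar\lambda_0$. For $L$ near $L_0$, let $P_L$ be the spectral projector for the eigenvalues near this pair. There is a neighborhood of ${\mathcal L}_0$ in which every distribution with $\det\langle P_L\rangle\neq0$ gives a recurrently singular mixture.
\end{theorem}

\begin{proof}
After multiplying $T_t$ by a real exponential we have $\lambda_0=i\omega$, and the other eigenvalues of $L_0$ have real part at most $-b<0$. Choose $\epsilon>0$ with $\ell\epsilon<|\omega|$ and $2\ell\epsilon<b$. Take a compact neighborhood on which every eigenvalue satisfies $|z\mp i\omega|<\epsilon$ or $\re z<\epsilon-b$. Integration over the two circles defines
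\[
S_t=\frac1{2\pi i}\oint e^{tz}\big\langle(z-L)^{-1}\big\rangle\,dz ,
\]
and $\det T_t=\det S_t+O(e^{(\ell\epsilon-b)t})$.

Expanding the determinant gives $\det S_t=\int e^{tz}d\nu(z)$ for a complex measure $\nu$. Because $\ell$ is odd, $\nu$ is supported on finitely many discs of radius $\ell\epsilon$ centered at odd multiples of $i\omega$. The discs are disjoint, miss the real axis, and lie in the half plane $\Pi=\{\re z>\ell\epsilon-b\}$. Up to a function analytic in $\Pi$, the Laplace transform of $\det T_t$ is $\hat\nu(s)=\int d\nu(z)/(s-z)$. It is therefore analytic at every real point of $\Pi$.

If $\det T_t$ eventually had one sign, Landau's theorem would make the transform analytic throughout $\Pi$. Then $\hat\nu$ would extend to an entire function vanishing at infinity, and would be zero. But $s\hat\nu(s)\to\det S_0=\det\langle P_L\rangle\neq0$ as $s\to\infty$.
\end{proof}

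For a qubit that precesses about an axis $\hat n$, with transverse relaxation slower than longitudinal relaxation, $P_L={\mathbb I}-\hat n\hat n^T$. The condition $\det\langle P_L\rangle\neq0$ then says that the components do not share one axis. For homogenization we can remove the assumption of narrowness altogether.

\section{Homogenization with an arbitrary distribution \label{sec:hom}}

Let each environment particle be a copy of the system in the state $\xi$. The collision unitary is $\cos\eta\,{\mathbb I}+i\sin\eta\,{\rm SWAP}$ with $0<\eta<\pi/2$, and one collision takes unit time. Define
\[
\kappa=\tan\eta,\qquad \Gamma=-2\ln\cos\eta,\qquad \zeta(x)=\ln(1+i\kappa x)\equiv\gamma_x+i\omega_x .
\]
Both $\gamma_x$ and $\omega_x$ increase strictly from zero on $[0,1]$, with $\gamma_1=\Gamma/2$ and $\omega_1=\eta$. A collision maps $\rho-\xi$ to $e^{-\Gamma}(1+i\kappa\,{\rm ad}\,\xi)(\rho-\xi)$, where ${\rm ad}\,\xi=[\xi,\,\cdot\,]$. The interpolating semigroup is
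\begin{equation}\label{eq:interp}
{\mathcal E}_t[\rho]=\xi+e^{-\Gamma t}e^{t\zeta({\rm ad}\,\xi)}(\rho-\xi).
\end{equation}
For qubits this is the CP semigroup of~\cite{Ziman,PS}.

Let the qubit state $\xi$ have Bloch vector $\vec u=u\hat u$, distributed according to a Borel probability measure $p$ on the unit ball. On Bloch vectors $i\,{\rm ad}\,\xi$ acts as $B_{\vec u}\,\vec r=\vec r\times\vec u$. Let $\bfe=\bfe(\hat u)$ be a unit eigenvector of $B_{\hat u}$ with eigenvalue $i$. Then
\begin{equation}\label{eq:M}
T_t=e^{-\Gamma t}M_t,\qquad M_t=\Big\langle \hat u\hat u^T+e^{t\zeta(u)}\,\bfe\bfe^\dagger+e^{t\bar\zeta(u)}\,\bar{\bfe}\bfe^T\Big\rangle ,
\end{equation}
where the point $\vec u=0$ contributes the identity. The states in the support of $p$ commute with one another exactly when the support lies on one diameter of the ball.

\begin{theorem}\label{thm:main}
Consider qubit homogenization with any $p$ and any $0<\eta<\pi/2$.

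(a) If the support of $p$ does not lie on a diameter, the mixture is recurrently singular. For $\eta<\pi/3$ the determinant also takes both signs infinitely often at integer times, so every continuous interpolation of the averaged maps is recurrently singular.

(b) Suppose that $\vec u=x\hat z$ with $x\in[-1,1]$, and put $\phi(t)=\langle e^{t\zeta(x)}\rangle$. The map is invertible at $t$ if and only if $\phi(t)\neq0$. A zero of $\phi$ implies back-flow. If there is no zero, put $q(t)=\frac{d}{dt}\ln|\phi(t)|$. Then the dynamics is
\begin{align*}
\text{CP-divisible}&\iff q(t)\leq\tfrac12\Gamma&&\text{for all }t\geq0,\\
\text{P-divisible}&\iff q(t)\leq\tfrac12\Gamma\big(1+\sqrt{1-\langle x\rangle^2}\big)&&\text{for all }t\geq0,\\
\text{free of back-flow}&\iff q(t)\leq\Gamma&&\text{for all }t\geq0.
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:even}
Let $d$ be even and $0<\eta<\pi/2$. If the distribution of $\xi$ has a density on the $d\times d$ density matrices, the mixture of the maps (\ref{eq:interp}) is recurrently singular.
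\end{theorem}

Theorem~\ref{thm:even} does not use complete positivity of (\ref{eq:interp}) between collisions. For $d>2$ that property holds at least for $\xi$ near ${\mathbb I}/d$, since the depolarizing generator is interior to the GKSL cone.

The mechanism is that the outermost part of the distribution dominates $M_t$ at late times and makes it oscillate, and a determinant of odd order then has no zero frequency term. The difficulty is to exclude cancellations that would hide the oscillating terms under the corrections. We deal with this first.

\subsection{Late time behavior}

Let ${\mathcal C}$ be the set of functions $g(t)=\int e^{tz}d\nu(z)$, where $\nu$ is a finite complex measure on some triangle $\{z:|\im z|\leq-C\,\re z\leq C'\}$ with $C,C'>0$. This set is closed under sums, products and the operation $g^*(t)=\overline{g(\bar t)}$. We call $g\in{\mathcal C}$ {\em slow} if, as $N\to\infty$,
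\[
N^{-1}\ln|g(Nz)|\to0\quad\text{in $L^1$ on some disc centered at $z=1$.}
\]
If $g_1$ and $g_2$ are slow, so are $g_1g_2$ and $g_1^*$.

\begin{lemma}\label{lem:sign}
Let $D(t)=\sum_je^{i\Omega_jt}g_j(t)+O(e^{-at})$ be real for $t\geq0$. Here $a>0$, the sum is finite, the $\Omega_j$ are distinct non-zero real numbers, and $g_j\in{\mathcal C}$. Suppose that some $g_j$ is slow. If $0<\tau<\pi/\max_j|\Omega_j|$, then $D(n\tau)$, $n=0,1,\dots$, takes both signs infinitely often.
\end{lemma}

\begin{proof}
Rescale time so that $\tau=1$. For $g\in{\mathcal C}$ and $\re s>0$,
\[
Z_g(s)\equiv\sum_{n\geq0}g(n)e^{-ns}=\int\frac{d\nu(z)}{1-e^{z-s}} .
\]
The right side is analytic at every point of the imaginary axis outside $2\pi i{\mathbb Z}$. The series $Z_D(s)$ equals $\sum_jZ_{g_j}(s-i\Omega_j)$ plus a function analytic for $\re s>-a$. Hence it is analytic at $s=0$.

Suppose that $D(n)$ is eventually non-negative or eventually non-positive. By Pringsheim's theorem~\cite{Titchmarsh}, the power series version of Landau's theorem, $Z_D$ then converges in a half plane $\re s>-\epsilon$. Let $g=g_j$ be slow. All other terms are analytic at $i\Omega_j$, since $0<|\Omega_j-\Omega_l|<2\pi$. So $Z_g$ continues analytically to a neighborhood of $0$. The same is true of $\hat\nu(s)=\int d\nu(z)/(s-z)$, which differs from $Z_g$ by a function analytic there.

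We can now contract the contour in $g(t)=(2\pi i)^{-1}\oint e^{st}\hat\nu(s)\,ds$ past the vertex of the triangle and into $\re s<0$. Thus $g$ decays exponentially in a sector around the positive axis, which contradicts slowness.
\end{proof}

The next lemma excludes the cancellations. For a scalar measure and a straight line in place of the curve $\zeta$, it is the classical regularity of growth behind Titchmarsh's convolution theorem~\cite{Titchmarsh26}. We need it for a curve and for determinants.

\begin{lemma}\label{lem:edge}
Let $0<r<R$, and let $\Sigma$ be a finite measure on $[r,R]$ whose values are positive semidefinite $k\times k$ matrices. If $\Sigma([x,R])$ is positive definite for every $x\in[r,R)$, then
\[
g(t)=\det\int e^{t[\zeta(x)-\zeta(R)]}\,d\Sigma(x)
\]
is slow.
\end{lemma}

\begin{proof}
{\em Reduction to one point.} The argument of $\zeta'(x)$ is $\pi/2-\omega_x$, so that of $\zeta(R)-\zeta(x)$ lies between $\pi/2-\omega_R$ and $\pi/2-\omega_r$. The matrix entries and $g$ therefore belong to ${\mathcal C}$ and are bounded in the sector $\omega_R-\pi<\arg t<\omega_r$. This sector contains both $1$ and $z_*=1/\zeta'(R)$. It suffices to find complex numbers $s_N=N+o(N)$ with
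\begin{equation}\label{eq:goal}
|g(s_Nz_*)|\geq e^{-o(N)} .
\end{equation}

To see this we use the compactness theorem for subharmonic functions~\cite{Hormander}. A sequence of such functions on a connected open set, locally uniformly bounded above, either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function. Along that subsequence, the upper limit of the suprema over a compact set is at most the supremum of the limit. For $N^{-1}\ln|g(Nz)|$ on the sector, Eq.~(\ref{eq:goal}) excludes the first alternative along every sequence $N\to\infty$. Every limit is non-positive and attains the value zero on a small closed disc about $z_*$. By the maximum principle it vanishes identically, so $g$ is slow.

For $x$ near $R$ write $z_*[\zeta(R)-\zeta(x)]=\psi(y)=y+i\theta(y)$. Here $y\geq0$ is a smooth real coordinate, $\theta$ is real, and $\theta(0)=\theta'(0)=0$. On a fixed small interval $|\theta'|\leq1$ and $|\theta''|\leq C_0$. We may discard all of $\Sigma$ outside $0\leq y\leq\delta$, for any fixed small $\delta$, because this changes $g(s_Nz_*)$ by an exponentially small amount. Put
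\[
\varepsilon=4kC_0\delta,\qquad \lambda=\sqrt{2k\delta N},\qquad Y=Ny/\lambda\in[0,\lambda/2k].
\]
Below, $C$ denotes constants that depend only on $k$. We fix $\delta$ so that $\varepsilon$ is small in terms of $k$, and then let $N\to\infty$.

{\em A localized basis.} We adapt Auerbach's construction of a basis by maximizing a determinant. For integers $0\leq m\leq\lambda/2k$ and real $\beta$ let
\[
A_m(\beta)=\int_{m\leq Y<m+1}e^{-(\lambda-2\beta)Y}d\Sigma .
\]
Maximize $\Psi=|\det(a_1,\dots,a_k)|^2e^{-\beta^2}$ over $\beta$, over indices $m_1,\dots,m_k$, and over vectors with $a_ja_j^\dagger\leq A_{m_j}(\beta)$. The Gaussian factor ensures that the maximum is attained, and it is positive. Order a maximizer so that $m_1\leq\dots\leq m_k$. Put $S=\sum_jm_j\leq\lambda/2$ and define the dual basis by $v_i^\dagger a_j=\delta_{ij}$.

For real $b$ we have $A_m(\beta+b)\geq e^{2bm-2|b|}A_m(\beta)$. Replace $a_j$ by any $a$ with $aa^\dagger\leq A_m(\beta)$, replace $\beta$ by $\beta+b$, and rescale the vectors accordingly. Cramer's rule and maximality give
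\[
|v_j^\dagger a|^2\exp\big[2b(S-\beta+m-m_j)-2k|b|-b^2\big]\leq1 .
\]
The choice $a=a_j$, $m=m_j$ shows that $|S-\beta|\leq k$. Optimizing over $a$ and $b$ then gives
\begin{equation}\label{eq:loc}
v_j^\dagger A_m(\beta)v_j\leq e^{-(|m-m_j|-2k)_+^2}\leq Ce^{-(m-m_j)^2/2}.
\end{equation}

For each fixed $\delta'>0$ we have $\sum_mA_m(0)\geq e^{-N\delta'}\Sigma(\{y\leq\delta'\})$, and the last matrix is positive definite. Split each $A_m(0)$ into $k$ terms of rank at most one. By the Cauchy--Binet formula, $\det\sum_mA_m(0)\leq O(N^{k/2})\Psi$. Since $\delta'$ is arbitrary, $\Psi\geq e^{-o(N)}$. In the other direction, bounding the lengths of the $a_j$ gives
\[
\ln\Psi\leq-\lambda S+2\beta S-\beta^2+O(\lambda)\leq-\lambda S/2+O(\lambda).
\]
Hence $S=o(\lambda)$ and $\mu\equiv\lambda-2\beta=\lambda+o(\lambda)$.

{\em The matrix in this basis.} Define the measures $dW_{ij}=e^{-\mu Y}v_i^\dagger\,d\Sigma\,v_j$. Their matrix of total masses satisfies $W\geq{\mathbb I}/k$, because $\sum_ja_ja_j^\dagger\leq k\sum_mA_m(\beta)$. By (\ref{eq:loc}) and the Cauchy--Schwarz inequality,
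\begin{equation}\label{eq:tv}
|W_{ij}|\big([m,m+1)\big)\leq Ce^{-[(m-m_i)^2+(m-m_j)^2]/4}.
\end{equation}
Put $\chi(Y)=(N/\lambda)\psi(\lambda Y/N)$, $\Phi_z(Y)=\mu Y-z\chi(Y)$ and $G_{ij}(z)=\int e^{\Phi_z(Y)-\Phi_z(m_i)}dW_{ij}$. With $s=Nz/\lambda$,
\begin{equation}\label{eq:factor}
g(sz_*)=|\det(a_1,\dots,a_k)|^2\;e^{\sum_i\Phi_z(m_i)}\det G(z).
\end{equation}

The derivative $\Phi_z'(m_i)$ vanishes for $z=z_i\equiv\mu/\chi'(m_i)=\lambda+o(\lambda)$. Since $1\leq|\chi'|\leq2$ and $2\lambda|\chi''|\leq\varepsilon$, we have $|z_i-z_j|\leq\varepsilon|m_i-m_j|$ and, for $|z|\leq2\lambda$,
\[
|\Phi_z(Y)-\Phi_z(m_i)|\leq2|z-z_i|\,|Y-m_i|+\tfrac12\varepsilon(Y-m_i)^2 .
\]
Take $\varepsilon\leq1/16$ and sum over $m$ using (\ref{eq:tv}). Half of the Gaussian exponent is at least $(m_i-m_j)^2/16$, and the other half controls the sum. We obtain
\begin{align}
|G_{ij}(z)|&\leq C\exp\big[C|z-z_i|^2-(m_i-m_j)^2/16\big],\label{eq:Ga}\\
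|G_{ij}(z)-W_{ij}|&\leq C\big(|z-z_i|+\varepsilon\big)\qquad\text{if }|z-z_i|\leq1,\label{eq:Gb}
\end{align}
where the second bound uses $|e^w-1|\leq|w|e^{|w|}$.

{\em Induction on blocks.} Let $I$ be a set of consecutive indices, $G_I$ the corresponding principal submatrix, and $\Delta=\max_Im_i-\min_Im_i$. We claim that there is a point $z_I$ with
\begin{equation}\label{eq:claim}
|z_I-z_i|\leq C\varepsilon\Delta\quad(i\in I),\qquad \ln|\det G_I(z_I)|\geq-C(1+\varepsilon^2\Delta^2).
\end{equation}
All points used below are $\lambda+o(\lambda)$, so the preceding bounds apply. If $\varepsilon\Delta^2\leq1$, take $z_I$ to be any $z_i$ with $i\in I$. By (\ref{eq:Gb}), $G_I(z_I)$ is within $C\sqrt\varepsilon$ of $W_I\geq{\mathbb I}/k$, and the claim follows. This covers single indices.

If $\varepsilon\Delta^2>1$, split $I$ into $I'$ and $I''$ at the largest gap between successive $m_i$. That gap is at least $\Delta/k$. By induction, $z_{I'}$ and $z_{I''}$ lie in a disc of radius $C\varepsilon\Delta$ about one of the $z_i$. Choose $E=C(1+\varepsilon^2\Delta^2)$ so that $\ln|\det G_{I'}|$ and $\ln|\det G_{I''}|$ are at least $-E$ at their respective points, and at most $E$ on the concentric circle of twice the radius. The upper bound comes from (\ref{eq:Ga}).

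The normalized Poisson kernel of this circle is at least $1/3$ at both points. By subharmonicity each logarithm has mean at least $E-3(2E)=-5E$ on the circle. At some point $z_I$ of the circle, therefore,
\[
|\det G_{I'}\det G_{I''}|\geq e^{-10E}.
\]
Every other term of $\det G_I$ contains an entry linking $I'$ to $I''$. By (\ref{eq:Ga}) these terms total at most $\exp[C(1+\varepsilon^2\Delta^2)-\Delta^2/(16k^2)]$. Since $1+\varepsilon^2\Delta^2\leq2\varepsilon\Delta^2$, this is below $\frac12e^{-10E}$ for small $\varepsilon$. The constants are enlarged at most $k$ times and never depend on $\varepsilon$, so (\ref{eq:claim}) is proved.

Finally take $I=\{1,\dots,k\}$ and $z=z_I$ in (\ref{eq:factor}). The first factor is at least $\Psi\geq e^{-o(N)}$. Also $|\Phi_z(m_i)|\leq C\lambda m_i=o(N)$ and $\Delta^2=o(N)$. This gives (\ref{eq:goal}) with $s_N=Nz_I/\lambda$.
\end{proof}

\subsection{Classification of the distributions}

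\subsubsection{Distributions not confined to a diameter}

We now prove Theorem~\ref{thm:main}(a). For real $\vec w$ we have $|\vec w\cdot\bfe(\hat u)|^2=\frac12|\vec w\times\hat u|^2$. Distinct directions give non-proportional vectors $\bfe$, and all of these lie on the non-degenerate conic $\bfe^T\bfe=0$. A projective line meets this conic in at most two points, so any three distinct directions give linearly independent vectors.

Let $R$ be the largest value of $u$ on the support of $p$. For $0<r<R$ let ${\mathcal N}_r$ be the set of directions of the support points with $u>r$. These sets are non-empty and shrink as $r$ grows. Either they all have at least three elements, or they are constant for $r$ near $R$ and have one or two elements. In the latter situation we fix such an $r$ and define, for $\hat n\in{\mathcal N}_r$,
\[
f_{\hat n}(t)=\int_{u>r,\ \hat u=\hat n}e^{t[\zeta(u)-\zeta(R)]}\,dp .
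\]
By Lemma~\ref{lem:edge} with $k=1$, these functions and their sum are slow. There are three cases.

(i) {\em Every ${\mathcal N}_r$ has at least three elements.} Fix $r$ and put $F(t)=\int_{u>r}e^{t[\zeta(u)-\zeta(R)]}\bfe\bfe^\dagger dp$. The vectors $\bfe$ span ${\mathbb C}^3$ on each set $\{u>x\}$ in the support, so $\int_{u>x}\bfe\bfe^\dagger dp$ is positive definite for $x<R$. Hence $\det F$ is slow. With $*$ applied entrywise, Eq.~(\ref{eq:M}) gives, for some $a>0$,
\begin{equation}\label{eq:odd}
e^{-3\gamma_Rt}\det M_t=\det\big(e^{i\omega_Rt}F+e^{-i\omega_Rt}F^*\big)+O(e^{-at}).
\end{equation}
The frequencies are $\pm\omega_R$ and $\pm3\omega_R$, with coefficients in ${\mathcal C}$. The coefficient at $3\omega_R$ is $\det F$, so Lemma~\ref{lem:sign} applies.

(ii) {\em ${\mathcal N}_r=\{\hat n_1,\hat n_2\}$ with $\hat n_1\neq\pm\hat n_2$.} Equation~(\ref{eq:odd}) holds with $F=f_{\hat n_1}\bfe_1\bfe_1^\dagger+f_{\hat n_2}\bfe_2\bfe_2^\dagger$. We have $|\det(\bfe_1,\bar\bfe_1,\bfe_2)|=|\hat n_1\cdot\bfe_2|$, and likewise with the indices exchanged. By the Cauchy--Binet formula the coefficient at $\omega_R$ is
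\[
\tfrac12|\hat n_1\times\hat n_2|^2\,f_{\hat n_1}f_{\hat n_2}\,(f_{\hat n_1}+f_{\hat n_2})^* .
\]
This is slow, and Lemma~\ref{lem:sign} applies again.

(iii) {\em ${\mathcal N}_r=\{\hat z\}$ or $\{\hat z,-\hat z\}$.} Write $f_\pm=f_{\pm\hat z}$, with $f_-=0$ if $-\hat z$ is absent. Let $R'$ be the supremum of $u$ over the support points off the $z$ axis. Such points exist by hypothesis, and $0<R'\leq r<R$. The third row and column of $M_t$ are $O(e^{\gamma_{R'}t})$, and
\[
e^{-\gamma_{R'}t}(M_t)_{zz}=e^{i\omega_{R'}t}h+e^{-i\omega_{R'}t}h^*+O(e^{-at}),\qquad
h(t)=\tfrac12\int_{R'/2\leq u\leq R'}e^{t[\zeta(u)-\zeta(R')]}\,|\hat z\times\hat u|^2dp .
\]
The weight in the last integral has mass in every interval $[x,R']$ with $x<R'$, so $h$ is slow. The terms of $\det M_t$ that do not contain $(M_t)_{zz}$ are $O(e^{(\gamma_R+2\gamma_{R'})t})$. In the transverse block, the points with $u\leq r$ contribute $O(e^{\gamma_rt})$. Therefore, with a possibly smaller $a>0$,
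\[
e^{-(2\gamma_R+\gamma_{R'})t}\det M_t=\big|e^{i\omega_Rt}f_++e^{-i\omega_Rt}f_-^*\big|^2\big(e^{i\omega_{R'}t}h+e^{-i\omega_{R'}t}h^*\big)+O(e^{-at}).
\]
The frequencies $\pm\omega_{R'}$ and $\pm2\omega_R\pm\omega_{R'}$ are distinct and non-zero because $0<\omega_{R'}<\omega_R$. If $f_-=0$, the coefficient at $\omega_{R'}$ is $f_+f_+^*h$. Otherwise the coefficient at $2\omega_R+\omega_{R'}$ is $f_+f_-h$. In either event one coefficient is slow and Lemma~\ref{lem:sign} applies.

In all three cases the frequencies are at most $3\omega_R\leq3\eta$ in modulus. For $\eta<\pi/3$ we may thus take $\tau=1$ in Lemma~\ref{lem:sign}. This proves Theorem~\ref{thm:main}(a).

Theorem~\ref{thm:even} follows as in case (i). Let $\Sigma$ be the averaged spectral measure of ${\rm ad}\,\xi$ on the traceless matrices. In an orthonormal Hermitian basis, $e^{\Gamma t}T_t=\int e^{t\zeta(x)}d\Sigma(x)$, and the reflection $x\to-x$ conjugates $\Sigma$. Let $R$ be the essential supremum of the difference between the extreme eigenvalues of $\xi$. Since $\xi$ has a density, the law of its eigenbasis is absolutely continuous with respect to Haar measure. For traceless $X\neq0$, the matrix element of $X$ between two orthonormal vectors is a real analytic function on the unitary group. It is not identically zero, since $X$ is not a multiple of the identity. So the matrix element between the two extreme eigenvectors is almost surely non-zero, and $\Sigma([x,R])$ is positive definite for $x<R$. Equation~(\ref{eq:odd}) now holds with $\ell$ in place of $3$. All frequencies are odd multiples of $\omega_R$, and the coefficient at $\ell\omega_R$ is slow by Lemma~\ref{lem:edge} with $k=\ell$. Lemma~\ref{lem:sign} completes the proof.

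\subsubsection{Distributions confined to a diameter}

Here the mixture is phase covariant, and Theorem~\ref{thm:main}(b) is an application of the known criteria for such dynamics~\cite{FGL}. The map acts as
\[
r_x-ir_y\to e^{-\Gamma t}\phi(t)(r_x-ir_y),\qquad r_z\to e^{-\Gamma t}r_z+(1-e^{-\Gamma t})\langle x\rangle .
\]
Its determinant is $e^{-3\Gamma t}|\phi|^2$. The zeros of the entire function $\phi$ are isolated, so each is followed by back-flow.

If there are no zeros, the longitudinal and transverse relaxation rates are $\Gamma$ and $\Gamma-q$. This gives the condition for back-flow. The master equation has rates $\Gamma(1\pm\langle x\rangle)/2$ for $\sigma_\pm$ and $(\Gamma-2q)/4$ for $\sigma_z$, and CP-divisibility means that all three are non-negative. P-divisibility means that the flow never points out of the Bloch ball. On the unit sphere
\[
\vec r\cdot\frac{d\vec r}{dt}=q\,(1-r_z^2)-\Gamma\,(1-\langle x\rangle r_z).
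\]
The infimum of $(1-\langle x\rangle r_z)/(1-r_z^2)$ over $|r_z|<1$ is $\frac12(1+\sqrt{1-\langle x\rangle^2})$, which completes the proof.

Non-trivial Markovian mixtures do exist in this class. Give weights $1-w$ and $w<1/2$ to points with $|x_2|\leq|x_1|<1$. Then
\[
q\leq\gamma_{x_1}+\frac{w}{1-2w}\,|\zeta(x_1)-\zeta(x_2)| ,
\]
which is below $\Gamma/2$ for small $w$. The hypothesis in part (a) therefore cannot be dropped. Moving an arbitrarily small weight off the axis makes this CP-divisible dynamics recurrently singular.

\subsubsection{Gaussian and two-point distributions}

All the Gaussians in~\cite{PS} have support off every diameter, so all give recurrently singular dynamics. This includes those reported there to be invertible at all times. For an isotropic Gaussian centered at the origin the conclusion can be checked directly. If $\varrho(u)$ is the radial density, then $M_t=\frac13[1+2\,\re J(t)]\,{\mathbb I}$, and two integrations by parts give
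\[
J(t)=\int_0^1\varrho(u)(1+i\kappa u)^t\,du=\varrho(1)\,\frac{(1+i\kappa)^{t+1}}{i\kappa(t+1)}\,\big[1+O(1/t)\big].
\]
The oscillation of $\re J$ is unbounded. For width $0.3$ and $\eta=0.01$, the leading term reaches modulus $1/2$ only near $t=1.8\times10^5$, when $e^{-\Gamma t}$ is of order $10^{-8}$. Such singularities are easily missed numerically.

The effect can also be early and large. Let $\vec u$ be $\hat x$ or $\hat y$ with equal probability. Then $\hat x+\hat y$ is an eigenvector of $T_t$ with eigenvalue $\frac12(e^{-\Gamma t}+e^{-\Gamma t/2}\cos\eta t)$. The two orthogonal states along this direction merge before $t=\pi/\eta$. At $t=2\pi/\eta$ their trace distance is back to $1-O(\eta)$.

\subsection{Recovering the distribution from the dynamics}

Suppose that we are given qubit maps $\vec r\to T_n\vec r+\vec s_n$ for $n=0,1,\dots$, with $T_0={\mathbb I}$. The only possible coupling is fixed by ${\rm Tr}\,T_1=3\cos^2\eta$, and we assume $0<\eta<\pi/2$. Define
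\[
X_j=\kappa^{-j}\sum_{n=0}^j(-1)^{j-n}\binom jn e^{\Gamma n}T_n .
\]
If $X_j^T=(-1)^jX_j$ for all $j$, there are unique vectors $\vec m_j$ and symmetric matrices $Q_j$ with
\[
X_{2j+1}=(-1)^jB_{\vec m_j},\qquad X_{2j+2}=(-1)^j\big[Q_j-({\rm Tr}\,Q_j){\mathbb I}\big].
\]
From these we form
\[
H_j=\begin{pmatrix}\alpha_j&\vec m_j^{\,T}\\ \vec m_j&Q_j\end{pmatrix},\qquad \alpha_0=1,\quad\alpha_{j+1}={\rm Tr}\,Q_j .
\]

\begin{theorem}\label{thm:inverse}
The given maps are a mixture of homogenization maps with coupling $\eta$ if and only if, for all $j,l,n\geq0$,
\[
X_j^T=(-1)^jX_j,\qquad \vec s_n=(1-e^{-\Gamma n})\vec m_0,\qquad \sum_{i=0}^l(-1)^i\binom li H_{j+i}\geq0 .
\]
The distribution can then be chosen so that, conditionally on $u$, it has at most six points.
\end{theorem}

\begin{proof}
For a mixture $e^{\Gamma n}T_n=\langle({\mathbb I}+\kappa B_{\vec u})^n\rangle$, so $X_j=\langle B_{\vec u}^j\rangle$. Using $B_{\vec u}^2=\vec u\vec u^T-u^2{\mathbb I}$ and $B_{\vec u}^3=-u^2B_{\vec u}$, we find that $H_j$ is the average of $u^{2j}$ times the outer product of $(1,\vec u)$ with itself. The alternating sum inserts the non-negative factor $(1-u^2)^l$. This proves necessity.

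For the converse we use Hausdorff's theorem: a real sequence whose alternating sums of this form are all non-negative is the moment sequence of a unique positive measure on $[0,1]$~\cite{Widder}. Apply it to $v^TH_jv$ for every $v$ and polarize. This gives a positive matrix measure with $H_j=\int_0^1x^jdH(x)$. By uniqueness its blocks satisfy ${\rm Tr}\,dQ=x\,d\alpha$. They therefore have densities $\vec m(x)$ and $Q(x)$ with respect to the probability measure $d\alpha$. The matrix $Q-\vec m\vec m^T$ is positive semidefinite and has trace $b=x-|\vec m|^2$.

Draw $x$ from $d\alpha$. If $b=0$, take $\vec u=\vec m$. Otherwise choose, measurably in $x$, orthonormal eigenvectors $\hat n_i$ of $Q-\vec m\vec m^T$ with eigenvalues $b_i$, and pick $i$ with probability $b_i/b$. The line through $\vec m$ along $\hat n_i$ meets the sphere $u^2=x$ at two points whose distances from $\vec m$ have product $b$. Weight these points so that their mean is $\vec m$. Their variance along the line is then $b$. Conditionally on $x$, the resulting $\vec u$ has mean $\vec m$ and second moment $Q$. It reproduces every $H_j$, and hence every $T_n$ and $\vec s_n$.
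\end{proof}

\section{Conclusions \label{sec:concl}}

A mixture of qubit homogenization maps can be Markovian, or even invertible at all times, only if the environment states commute. In the commuting case its properties are decided by one scalar function. This settles the classification left open in~\cite{PS}, and Theorem~\ref{thm:inverse} solves the decomposition problem within the same family. Theorems~\ref{thm:finite}, \ref{thm:narrow} and~\ref{thm:even} show that recurrent singularities are not peculiar to the partial swap or to qubits. The invertibility of the Pauli mixtures studied earlier does not carry over to components with different eigenvectors.

The memory involved is classical, since it resides in the random state shared by the environment particles. Our theorems do not bound the time of the first singularity or the size of the revivals, and the examples show that both vary widely. The proof of Theorem~\ref{thm:main}(a) uses the strict growth of $\gamma_u$ with $u$, which comes from regularly spaced collisions of finite strength. Continuous distributions in odd dimensions, wide continuous distributions for other interactions, and the decomposition of a dynamics into unrestricted collision models remain open.

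\end{document}
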